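\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bu}{\bs{u}}
\newcommand{\bq}{\bs{q}}
\newcommand{\be}{\bs{e}}
\newcommand{\bg}{\bs{g}}
\newcommand{\bc}{\bs{c}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bx}{\bs{x}}
\newcommand{\bxi}{\bs{\xi}}
\newcommand{\beps}{\bs{\varepsilon}}
\newcommand{\bb}{\bar{\bs{b}}}
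\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Elliptic}{Elliptic}

\title[Elliptic AMP: a short proof]{Elliptic Approximate Message Passing:\\ a short proof of Density Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gueddari, Hachem and Najim proved that the iterates of an Approximate Message Passing algorithm driven by a Gaussian elliptic matrix are asymptotically Gaussian, with a covariance given by the Density Evolution equations. We give a short self-contained proof of their theorem. The mode of convergence is the same (complete convergence in the Wasserstein space of order $r\ge 2$), and their non-degeneracy assumption is not needed.

Instead of conditioning the matrix on the past iterates, we build it from independent Gaussian vectors while the algorithm runs, and we check its law by computing one characteristic function. What remains is a deterministic compactness argument in which no covariance matrix is inverted, followed for $r>2$ by an elementary tail bound.
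\end{abstract}

\maketitle

\section{Introduction}

An Approximate Message Passing (AMP) algorithm repeatedly applies a nonlinear function to the coordinates of a vector, multiplies the result by a large random matrix, and subtracts a memory term. The memory term is tuned so that the empirical distribution of the iterates has an explicit Gaussian limit. These algorithms come from compressed sensing \cite{DMM09,BM11} and spin glass theory \cite{Bol14}; see \cite{FVRS22} for a survey.

In order to study equilibria of large Lotka--Volterra systems, Gueddari, Hachem and Najim \cite[Theorem 1]{GHN24} established this Gaussian limit for elliptic matrices, a family which includes the symmetric, antisymmetric and i.i.d.\ Gaussian models. The purpose of this article is to give a short and complete proof of their theorem.

\subsection*{A primer on elliptic AMP}

\begin{definition}\label{def:elliptic}
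Let $\rho\in[-1,1]$. We write $M\sim\Elliptic(n,\rho)$ if the entries of the $n\times n$ matrix $M$ form a centered Gaussian family with
\[
\EE\, M_{ij}M_{ab}=\bs 1_{(i,j)=(a,b)}+\rho\,\bs 1_{(i,j)=(b,a)}\,.
\]
\end{definition}

Let $\sqrt n A\sim\Elliptic(n,\rho)$. Take an initial vector $\bu^0\in\RR^n$, a parameter matrix $B\in\RR^{n\times p}$ with $p$ fixed, and activation functions $h_k:\RR\times\RR^p\to\RR$, which act row by row on $(\bu,B)$. The AMP iterates are
\begin{equation}\label{eq:amp}
\bu^{k+1}=A\bq^k-\rho\, d_k\,\bq^{k-1},\qquad \bq^k=h_k(\bu^k,B)\qquad(k\ge0),
\end{equation}
where $\bq^{-1}=0$, $d_0=0$ and $d_k=\frac1n\sum_{i}\partial_1h_k(u^k_i,B_{i,*})$ for $k\ge1$. The vector $\rho\, d_k\bq^{k-1}$ is known as the Onsager term.

\subsubsection*{Density Evolution (DE) equations}
Let the random vector $(\bar u,\bb)\in\RR\times\RR^p$ describe the limiting empirical distribution of the rows of $(\bu^0,B)$, and put $Z_0=\bar u$. Covariance matrices $R^k\in\RR^{k\times k}$ are defined recursively by
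\begin{equation}\label{eq:DE}
R^{k+1}_{i+1,j+1}=\EE\big[h_i(Z_i,\bb)\,h_j(Z_j,\bb)\big],\qquad 0\le i,j\le k,
\end{equation}
where, for $k\ge 1$, the vector $(Z_1,\dots,Z_k)\sim\cN(0,R^k)$ is independent of $(\bar u,\bb)$. Each $R^k$ is the upper-left block of the next one. The theorem says that the empirical distribution of the rows of $(\bu^1,\dots,\bu^k)$ tends to $\cN(0,R^k)$.

\subsubsection*{About the literature}
The classical proof in the symmetric case rests on Bolthausen's conditioning argument \cite{Bol14,BM11,JM13,FVRS22}. One computes the law of the matrix given the past iterates, writes the new iterate as a regression on the previous ones plus an innovation, and estimates the error terms one by one. The regression requires $R^k$ to be invertible. Singular cases are reached by a perturbation argument \cite{JM13}, and \cite{FVRS22} keeps a non-degeneracy assumption when the Wasserstein order $r$ exceeds $2$. The proof in \cite{GHN24} extends the conditioning argument to elliptic matrices, and then follows \cite[Section 6]{FVRS22} for the error terms. A later combinatorial proof \cite{GHN25} covers much more general matrices, but for bounded $(\bu^0,B)$, convergence in probability and $r=2$. Other routes to results of this kind include leave-one-out and cavity arguments \cite{BHX23,DGPZ26}, Stein's method \cite{GSS23} and Gaussian comparison \cite{Pan26}.

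Three works are closest to ours. Lu \cite{Lu21} generates a Gaussian matrix step by step along a dynamics, for simulation purposes. Li and Wei \cite[Theorem 1]{LW22} write the iterates of a symmetric AMP as random combinations of independent Gaussian vectors plus a residual, which they bound quantitatively for piecewise smooth activations. Reeves \cite{Ree25} uses a Gram--Schmidt basis to couple a symmetric iteration with a Gaussian process. He obtains sharp Euclidean error bounds, for deterministic Onsager coefficients and an invertible covariance, from a stability estimate, a Cholesky factorization and Gaussian concentration. The idea of working in a basis adapted to the iterates is taken from these works, and Proposition \ref{prop:formula} below is an elliptic counterpart of the decompositions in \cite{LW22,Ree25}.

\subsection*{The idea of the proof}
The proof has three steps.

First, we apply the textbook construction of an elliptic matrix from independent Gaussian variables, but in the Gram--Schmidt basis of $\bq^0,\bq^1,\dots$. That the result is still elliptic follows from the exponential martingale used in L\'evy's characterization of Brownian motion. This replaces the conditioning argument.

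Second, let $E$ collect the first $k$ basis vectors and $G$ the first $k$ Gaussian vectors. On the range of $E$ the construction gives
\[
\sqrt n A\approx GE^\top+\rho\,EG^\top .
\]
The first term produces the Gaussian limit. By Stein's formula, the second one is the Onsager term. After a single use of the law of large numbers, this verification is deterministic. The coordinates of $\bq^j$ in the basis $E$ are bounded, so we let them converge along a subsequence. We never need to compute their limits, since only their Gram matrix matters. This is why no regression, inversion or perturbation appears, and it settles the case $r=2$.

Third, for $r>2$ we need uniform integrability. It takes a few lines when $R^k$ is invertible (Remark \ref{rem:invertible}). In general we get it by deleting a set of coordinates from the algorithm, a variant of the leave-one-out bounds of \cite{BHX23}; see \cite{IS26} for a related delocalization estimate.

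Unlike \cite{LW22,Ree25}, the argument gives no rate of convergence.

\subsection*{Outline of the article}
The assumptions and the theorem are stated in Section \ref{sec:statement}. The whole proof is in Section \ref{sec:proof}.

\subsection*{Main notations}
We write $[n]=\{1,\dots,n\}$. Vectors are in bold, $\langle\cdot,\cdot\rangle$ is the Euclidean scalar product, and $\|\cdot\|$ is the Euclidean or spectral norm. For $S\subset[n]$, the vector $\bv_S$ is obtained from $\bv$ by setting to zero the coordinates outside $S$. If $Y$ is a matrix (or a list of vectors and matrices) with $n$ rows $Y_{i,*}$, then $\mu^Y=\frac1n\sum_i\delta_{Y_{i,*}}$. The law of a random variable is denoted by $\cL(\cdot)$. We set $X=[\bu^0,B]$, with rows $\bx_i\in\RR^{p+1}$, and $\bar\bx=(\bar u,\bb)$. The dependence on $n$ is left implicit.

\section{AMP for elliptic matrices: the statement}\label{sec:statement}

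\subsection{Background}

\subsubsection*{Complete convergence}
Real random variables $Y_n$ tend to $0$ \emph{completely} if $\sum_n\PP(|Y_n|>\eta)<\infty$ for all $\eta>0$. This property depends only on the law of each $Y_n$. By the two Borel--Cantelli lemmas, it implies almost sure convergence, and is equivalent to it when the $Y_n$ are independent.

\subsubsection*{Wasserstein spaces}
Let $\cP_r$ be the space of probability measures on $\RR^d$ with a finite moment of order $r$, endowed with the Wasserstein distance $\mathcal W_r$. Random measures $\mu_n$ converge completely to $\mu$ in $\cP_r$ if $\mathcal W_r(\mu_n,\mu)\to0$ completely. For deterministic $\mu_n,\mu\in\cP_r$, the following are equivalent \cite[Theorem 7.12]{Vil03}:
\begin{itemize}
\item[(i)] $\mathcal W_r(\mu_n,\mu)\to0$;
\item[(ii)] $\mu_n\to\mu$ weakly, and $\|\bs y\|^r$ is uniformly integrable with respect to $(\mu_n)$;
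\item[(iii)] $\int\varphi\,d\mu_n\to\int\varphi\,d\mu$ for all continuous $\varphi$ such that $\varphi(\bs y)=O(1+\|\bs y\|^r)$.
\end{itemize}
In (ii), uniform integrability may be checked one coordinate at a time.

\subsection{Assumptions}
Fix $r\in[2,\infty)$. We keep the numbering of \cite{GHN24}.
\begin{itemize}
\item[(A1)] $\sqrt nA\sim\Elliptic(n,\rho)$ for some $\rho\in[-1,1]$.
\item[(A2)] $X$ is independent of $A$, and $\mu^X\to\cL(\bar\bx)$ completely in $\cP_r$.
\item[(A3)] Each $h_k$ is Lipschitz on $\RR^{p+1}$.
\item[(A5)] The discontinuity set of each $\partial_1h_k$ is negligible for $\lambda\otimes\cL(\bb)$, where $\lambda$ is the Lebesgue measure on $\RR$.
\end{itemize}
As usual, $\partial_1h_k$ stands for a bounded Borel function which agrees with the partial derivative in the first variable wherever the latter exists.

\subsection{Main result}

\begin{theorem}\label{th:main}
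Assume \textup{(A1)}, \textup{(A2)}, \textup{(A3)} and \textup{(A5)}, and fix $k\ge1$. Let $\bu^1,\dots,\bu^k$ be given by \eqref{eq:amp} and $R^k$ by \eqref{eq:DE}. Let $(Z_1,\dots,Z_k)\sim\cN(0,R^k)$ be independent of $(\bar u,\bb)$. Then
\[
\mu^{\bu^0,B,\bu^1,\dots,\bu^k}\ \xrightarrow[n\to\infty]{\cP_r}\ \cL(\bar u,\bb,Z_1,\dots,Z_k)\qquad\text{(completely)}.
\]
\end{theorem}

\begin{remark}
Dropping the first coordinate gives \cite[Theorem 1]{GHN24}. That theorem has one more assumption, (A4): for each $k$, the function $h_k(\cdot,\bb)$ is non-constant with positive probability. It is used there to invert $R^k$, although it does not by itself exclude $R^1=0$ (take $h_0(u,\bs b)=u$ and $\bar u=0$). Here $R^k$ may be singular.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Section \ref{sub:basis} constructs the matrix, and Section \ref{sub:formula} deduces an exact formula for the iterates. Section \ref{sub:two} proves the theorem for $r=2$, and Section \ref{sub:end} passes to $r>2$.

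\subsection{A preliminary result on elliptic matrices}\label{sub:basis}

Let $\bg^1,\dots,\bg^n$ be independent $\cN(0,I_n)$ vectors, independent of $X$, and let $\cF_j=\sigma(X,\bg^1,\dots,\bg^j)$ for $0\le j\le n$.

\begin{lemma}\label{lem:basis}
Let $(\be^1,\dots,\be^n)$ be a random orthonormal basis of $\RR^n$ such that each $\be^j$ is $\cF_{j-1}$-measurable. Put $\gamma_{ij}=\langle\be^i,\bg^j\rangle$ and define the matrix $M$ by
\begin{equation}\label{eq:M}
\langle\be^i,M\be^j\rangle=
\begin{cases}
\gamma_{ij}&\text{if } i>j,\\
\sqrt{1+\rho}\;\gamma_{jj}&\text{if } i=j,\\
\rho\,\gamma_{ji}+\sqrt{1-\rho^2}\;\gamma_{ij}&\text{if } i<j.
\end{cases}
\end{equation}
Then $M\sim\Elliptic(n,\rho)$ and $M$ is independent of $X$.
\end{lemma}

\begin{proof}
Fix a deterministic $T\in\RR^{n\times n}$ and let $\sigma^2=\tr(T^\top T)+\rho\tr(T^2)$. By Definition \ref{def:elliptic}, it suffices to show that $\EE[\exp(\mathrm i\tr(T^\top M))\mid\cF_0]=\exp(-\sigma^2/2)$.

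Let $t_{ij}=\langle\be^i,T\be^j\rangle$. Computing the trace in the basis $(\be^i)$ and collecting the coefficient of each $\gamma_{ij}$, we get $\tr(T^\top M)=\sum_j\langle\bv^j,\bg^j\rangle$, where
\[
\bv^j=\sqrt{1-\rho^2}\sum_{i<j}t_{ij}\be^i+\sqrt{1+\rho}\;t_{jj}\be^j+\sum_{i>j}(t_{ij}+\rho\,t_{ji})\be^i .
\]
The last sum is the projection of $(T+\rho T^\top)\be^j$ on the orthogonal complement of $\be^1,\dots,\be^j$. Hence $\bv^j$ is $\cF_{j-1}$-measurable. Moreover
\[
\sum_j\|\bv^j\|^2=\sum_{i,j}\big(t_{ij}^2+\rho\,t_{ij}t_{ji}\big)=\sigma^2,
\]
because traces do not depend on the basis. Therefore
\[
\exp\big(\mathrm i\tr(T^\top M)+\sigma^2/2\big)=\prod_{j=1}^n\exp\big(\mathrm i\langle\bv^j,\bg^j\rangle+\|\bv^j\|^2/2\big).
\]
The $j$-th factor is bounded, $\cF_j$-measurable, and has mean $1$ given $\cF_{j-1}$. So the product has mean $1$ given $\cF_0$.
\end{proof}

Since $\bg^j=\sum_i\gamma_{ij}\be^i$, definition \eqref{eq:M} also reads
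\begin{equation}\label{eq:column}
M\be^j=\bg^j+\rho\sum_{i<j}\gamma_{ji}\,\be^i+\sum_{i\le j}\kappa_{ij}\gamma_{ij}\,\be^i,
\end{equation}
with $\kappa_{jj}=\sqrt{1+\rho}-1$ and $\kappa_{ij}=\sqrt{1-\rho^2}-1$ for $i<j$. The right-hand side involves only $\be^1,\dots,\be^j$ and $\bg^1,\dots,\bg^j$.

\subsection{Proof of Theorem \ref{th:main}: an exact formula for the iterates}\label{sub:formula}

We construct the basis and the iterates together, for $j=1,\dots,n$. Suppose that $\be^1,\dots,\be^{j-1}$ and $\bu^0,\dots,\bu^{j-1}$ are already defined and $\cF_{j-1}$-measurable. Let $\be^j$ be the next Gram--Schmidt vector obtained from $\bq^{j-1}$. If $\bq^{j-1}$ lies in the span of $\be^1,\dots,\be^{j-1}$, use instead the first canonical vector outside this span. In both cases $\be^j$ is $\cF_{j-1}$-measurable, and $\bq^{j-1}$ lies in the span of $\be^1,\dots,\be^j$. Thus \eqref{eq:column} determines $M\bq^{j-1}$, and
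\[
\bu^j=n^{-1/2}M\bq^{j-1}-\rho\,d_{j-1}\bq^{j-2}
\]
is $\cF_j$-measurable.

By Lemma \ref{lem:basis}, the pair $(X,M/\sqrt n)$ has the same law as $(X,A)$. We may therefore take $A=M/\sqrt n$, and the $\bu^j$ are then the iterates \eqref{eq:amp}. We also make the constructions for different values of $n$ independent. It is then enough to prove Theorem \ref{th:main} with almost sure convergence.

For $n\ge k$, let $E=[\be^1,\dots,\be^k]$ and $G=[\bg^1,\dots,\bg^k]$. For $0\le j\le k$, define $\bc^j\in\RR^k$ by
\[
\bq^{j-1}=\sqrt n\,E\bc^j\qquad(\text{so that }\bc^0=0).
\]

\begin{proposition}\label{prop:formula}
There is a $k\times k$ matrix $\Gamma$ such that $\Gamma/\sqrt n\to0$ almost surely and, for $0\le j<k$,
\begin{equation}\label{eq:formula}
\bu^{j+1}=G\bc^{j+1}+\sqrt n\,E\beps^{j+1},\qquad
\beps^{j+1}=\rho\Big(\frac1nG^\top\bq^j-d_j\bc^j\Big)+\frac1{\sqrt n}\Gamma\bc^{j+1}.
\end{equation}
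\end{proposition}

\begin{proof}
The $j$-th column of $EG^\top E$ is $\sum_{i\le k}\gamma_{ji}\be^i$. Hence \eqref{eq:column} gives
\[
ME=G+\rho\,EG^\top E+E\,\Gamma,\qquad\text{where}\quad\Gamma_{ij}=\kappa_{ij}\gamma_{ij}\bs 1_{i\le j}-\rho\,\gamma_{ji}\bs 1_{i\ge j}.
\]
Only the $\gamma_{ab}$ with $a\le b$ appear in $\Gamma$. Each of them is $\cN(0,1)$, since $\be^a$ is then independent of $\bg^b$. So $\Gamma/\sqrt n\to0$ almost surely by Borel--Cantelli. To get \eqref{eq:formula}, insert $A\bq^j=ME\bc^{j+1}$ and $\bq^{j-1}=\sqrt nE\bc^j$ into \eqref{eq:amp}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}: convergence in $\cP_2$}\label{sub:two}

\subsubsection*{The law of large numbers}
Let $\bxi\sim\cN(0,I_k)$ be independent of $\bar\bx$. Almost surely,
\begin{equation}\label{eq:lln}
\mu^{X,G}\longrightarrow\cL(\bar\bx,\bxi)\quad\text{in }\cP_r .
\end{equation}
Indeed, an average of $n$ independent centered variables with uniformly bounded fourth moments has a fourth moment $O(n^{-2})$, so it tends to $0$ almost surely. Apply this, given $X$, to $\varphi(\bx_i,G_{i,*})-\EE_{\bxi}\varphi(\bx_i,\bxi)$, for $\varphi$ in a countable convergence-determining family of bounded continuous functions. With (A2), this gives weak convergence. Apply it also to $\|G_{i,*}\|^{2r}-\EE\|\bxi\|^{2r}$. With (A2), this gives uniform integrability.

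\subsubsection*{The induction}
Fix an outcome for which \eqref{eq:lln} holds and $\Gamma/\sqrt n\to0$. The rest of this subsection is deterministic. Starting from an arbitrary subsequence of values of $n$, we show by induction on $j\le k$ that, along a further subsequence,
\begin{equation}\label{eq:H}\tag{$\mathfrak H_j$}
\beps^i\to0\ \text{ and }\ \bc^i\to\bar\bc^i\ \text{ for }i\in[j],\ \text{ where }\bar\bc^1,\dots,\bar\bc^j\text{ have Gram matrix }R^j .
\end{equation}
There is nothing to prove for $j=0$; we put $\bar\bc^0=0$.

Assume \eqref{eq:H}. Set $Z_0=\bar u$ and $Z_i=\langle\bar\bc^i,\bxi\rangle$ for $i\in[j]$. Then $(Z_1,\dots,Z_j)\sim\cN(0,R^j)$ is independent of $\bar\bx$. By \eqref{eq:formula}, and since $\|G\|=O(\sqrt n)$ by \eqref{eq:lln},
\[
n^{-1/2}\|\bu^i-G\bar\bc^i\|\le n^{-1/2}\|G\|\,\|\bc^i-\bar\bc^i\|+\|\beps^i\|\longrightarrow0\qquad(i\in[j]).
\]
The rows of $(X,G,G\bar\bc^1,\dots,G\bar\bc^j)$ are the images of the rows of $(X,G)$ under a fixed linear map. So \eqref{eq:lln} yields
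\begin{equation}\label{eq:joint}
\mu^{X,G,\bu^1,\dots,\bu^j}\longrightarrow\cL(\bar\bx,\bxi,Z_1,\dots,Z_j)\quad\text{in }\cP_2 .
\end{equation}

Now let $j<k$. Testing \eqref{eq:joint} against continuous functions of quadratic growth, we obtain
\begin{align}
\langle\bc^{i+1},\bc^{j+1}\rangle=\frac1n\langle\bq^i,\bq^j\rangle&\longrightarrow\EE\big[h_i(Z_i,\bb)h_j(Z_j,\bb)\big]=R^{j+1}_{i+1,j+1}\qquad(0\le i\le j),\label{eq:gram}\\
\frac1nG^\top\bq^j&\longrightarrow\EE\big[\bxi\,h_j(Z_j,\bb)\big].\label{eq:cross}
\end{align}
By \eqref{eq:gram} with $i=j$, the vector $\bc^{j+1}$ is bounded. Along a further subsequence it has a limit $\bar\bc^{j+1}$, and $\bar\bc^1,\dots,\bar\bc^{j+1}$ have Gram matrix $R^{j+1}$. In view of \eqref{eq:formula} and \eqref{eq:cross}, the convergence $\beps^{j+1}\to0$ will follow from
\begin{equation}\label{eq:onsager}
d_j\bc^j\longrightarrow\EE\big[\bxi\,h_j(Z_j,\bb)\big].
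\end{equation}
There are two cases.
\begin{itemize}
\item[-] If $\bar\bc^j=0$, then $d_j\bc^j\to0$ because $d_j$ is bounded. The right-hand side of \eqref{eq:onsager} is also zero, because $Z_j$ equals $\bar u$ or $0$, so that $(Z_j,\bb)$ is independent of $\bxi$.
\item[-] If $\bar\bc^j\ne0$, the law of $(Z_j,\bb)$ is absolutely continuous with respect to $\lambda\otimes\cL(\bb)$. By (A5) and \eqref{eq:joint}, $d_j\to\EE\,\partial_1h_j(Z_j,\bb)$. Stein's formula (Gaussian integration by parts, applied to the Lipschitz function $h_j(\cdot,\bb)$) gives $\EE[\bxi\,h_j(Z_j,\bb)]=\bar\bc^j\,\EE\,\partial_1h_j(Z_j,\bb)$.
\end{itemize}
This proves \eqref{eq:onsager} and completes the induction.

By \eqref{eq:joint} with $j=k$, every subsequence of $\mu^{X,\bu^1,\dots,\bu^k}$ has a further subsequence which converges in $\cP_2$ to $\cL(\bar\bx)\otimes\cN(0,R^k)$. Hence the whole sequence converges, and Theorem \ref{th:main} is proved for $r=2$.

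\begin{remark}[a shortcut when $R^k$ is invertible]\label{rem:invertible}
In this case, which is the one treated by the proof in \cite{GHN24}, the argument extends at once to $r>2$. Let $V=[\bc^1,\dots,\bc^k]$. Since $V^\top V\to R^k$, the inverse $V^{-1}$ is eventually bounded, and \eqref{eq:formula} becomes
\[
\bu^j-G\bc^j=[\bq^0,\dots,\bq^{k-1}]\,V^{-1}\beps^j .
\]
Write $\|\bv\|_{r,n}=(\frac1n\sum_i|v_i|^r)^{1/r}$ and $N=\sum_{j\in[k]}\|\bu^j\|_{r,n}$. By (A2) and (A3) we have $\|\bq^i\|_{r,n}=O(1+N)$, so $\|\bu^j-G\bc^j\|_{r,n}=o(1+N)$. As $\|G\bc^j\|_{r,n}=O(1)$, this forces $N=O(1)$. Hence $\|\bu^j-G\bar\bc^j\|_{r,n}\to0$ along the subsequence, and \eqref{eq:joint} holds in $\cP_r$.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}: end of proof}\label{sub:end}

For $r>2$ and an arbitrary $R^k$, it remains to show that the $r$-th powers of the coordinates of $\bu^j$ are uniformly integrable. Put $\ell_s=s\log(\ee n/s)$ for $s\in[n]$. We have $\ell_s\ge\max(s,\log n)$ and $\binom ns\le\ee^{\ell_s}$.

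\begin{proposition}\label{prop:tail}
Almost surely, there is a constant $C>0$ such that for all large $n$, all $j\in[k]$ and all non-empty $S\subset[n]$,
\[
\|\bu^j_S\|^2\le C\Delta_S^2,\qquad\text{where}\quad\Delta_S^2=\sum_{i\in S}\|\bx_i\|^2+\ell_{|S|}.
\]
\end{proposition}

\begin{proof}
Let $L$ bound the Lipschitz constant of $h_j$ and $\sup|\partial_1h_j|$ for all $j<k$. Fix a set $S$ of size $s$ and numbers $\delta_0,\dots,\delta_{k-1}$ in $n^{-1}\mathbb Z\cap[-L,L]$. Run the algorithm with these Onsager coefficients and with the coordinates in $S$ switched off:
\[
\tilde\bu^0=\bu^0,\qquad\tilde\bq^{-1}=0,\qquad\tilde\bq^j=h_j(\tilde\bu^j,B)_{S^c},\qquad\tilde\bu^{j+1}=A\tilde\bq^j-\rho\,\delta_j\tilde\bq^{j-1}.
\]
The vectors $\tilde\bq^j$ vanish on $S$ and depend only on $X$ and $(A_{ab})_{a,b\notin S}$. Given these variables, the coordinates of $\tilde\bu^{j+1}$ in $S$ are therefore independent $\cN(0,\|\tilde\bq^j\|^2/n)$. Let $K=4k+20$. Since $\EE\exp(\chi^2_s/4)=2^{s/2}\le\ee^{\ell_s}$, the inequality
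\begin{equation}\label{eq:chi}
\|\tilde\bu^{j+1}_S\|^2\le K\ell_s\,\|\tilde\bq^j\|^2/n
\end{equation}
fails with probability at most $\ee^{(1-K/4)\ell_s}$. The sum of these probabilities over $j$, $(\delta_i)$ and $S$ is at most
\[
k(2Ln+1)^k\sum_{s=1}^n\ee^{(2-K/4)\ell_s}\le k(2Ln+1)^k\,n^{3-K/4}=O(n^{-2}).
\]
Next, $\sqrt nA$ has the law of $Y\cos\theta+Y^\top\sin\theta$, where $\sin2\theta=\rho$ and $Y$ has independent $\cN(0,1)$ entries. Moreover $\PP(\|Y\|>3\sqrt n)\le\ee^{-n/2}$ by \cite[Theorem II.13]{DS01}. So almost surely, for all large $n$, we have $\|A\|\le6$, $\sum_i\|\bx_i\|^2=O(n)$, and \eqref{eq:chi} for all $j$, $(\delta_i)$ and $S$.

Fix such an outcome. The constants implied by $O(\cdot)$ below do not depend on $n$, $(\delta_i)$ or $S$. By induction on $j$, $\|\tilde\bq^j\|=O(\sqrt n)$. Hence $\|\tilde\bu^j_S\|=O(\Delta_S)$, by \eqref{eq:chi} for $j\ge1$ and trivially for $j=0$. By (A3), $\|h_j(\tilde\bu^j,B)_S\|=O(\Delta_S)$ as well. Now choose each $\delta_j$ within $1/n$ of $d_j$. Then
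\begin{align*}
\|\bq^j-\tilde\bq^j\|&\le L\|\bu^j-\tilde\bu^j\|+O(\Delta_S),\\
\|\bu^{j+1}-\tilde\bu^{j+1}\|&\le6\|\bq^j-\tilde\bq^j\|+L\|\bq^{j-1}-\tilde\bq^{j-1}\|+\|\tilde\bq^{j-1}\|/n .
\end{align*}
As $\Delta_S\ge1$, induction gives $\|\bu^j-\tilde\bu^j\|=O(\Delta_S)$. Finally, $\|\bu^j_S\|\le\|\tilde\bu^j_S\|+\|\bu^j-\tilde\bu^j\|=O(\Delta_S)$.
\end{proof}

To conclude, fix $j\in[k]$ and let $w_i=\max\big((u^j_i)^2/C-\|\bx_i\|^2,\,0\big)$. For $t\ge0$, apply Proposition \ref{prop:tail} to the set $S=\{i:w_i>t\}$. If $S$ is not empty, we get $t|S|\le\ell_{|S|}$, that is, $|S|/n\le\ee^{1-t}$. Hence, for all large $n$,
\[
\frac1n\sum_iw_i^r\le\int_0^\infty rt^{r-1}\ee^{1-t}\,dt\qquad\text{and}\qquad|u^j_i|^r\le(2C)^{r/2}\big(\|\bx_i\|^r+w_i^{r/2}\big).
\]
With respect to the uniform measures on $[n]$, the function $\|\bx_i\|^r$ is uniformly integrable by (A2), and so is $w_i^{r/2}$, which is bounded in $L^2$. Thus $|u^j_i|^r$ is uniformly integrable. Together with the weak convergence obtained in Section \ref{sub:two}, this gives almost sure convergence in $\cP_r$, and Theorem \ref{th:main} is proved. \qed

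\end{document}
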